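\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title[A short proof of Lipschitz regularity]{A short proof of Lipschitz
regularity for one-phase almost-minimizers with generalized Orlicz growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short, direct proof is given of the theorem of Leone, Scilla, Solombrino and
Verde on the local Lipschitz continuity of nonnegative almost-minimizers of
\[
\cF(v;\Omega)=\int_\Omega\varphi(x,|\nabla v|)+\lambda\chi_{\{v>0\}}\dd x,
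\]
where $\varphi$ is a generalized Orlicz function. The power decay of the modulus
of continuity of $\varphi$ used in their proof is relaxed to a Dini-type
condition. An example shows that some decay condition is necessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the main results}

This paper deals with the optimal interior regularity of almost-minimizers of
the one-phase functional
\begin{equation}\label{eq:F}
\cF(v;\Omega):=\int_\Omega\varphi(x,|\nabla v|)+\lambda\chi_{\{v>0\}}\dd x,
\qquad v\ge0,
\end{equation}
where $\Omega\subset\R^d$, $d\ge2$, is bounded and open, and $\lambda>0$. The
model integrands are $a(x)\psi(t)$, $t^{p(x)}$ and $t^p+a(x)t^q$.

For minimizers, Lipschitz continuity goes back to Alt and Caffarelli \cite{AC}
when $\varphi=t^2$, and to Mart\'inez and Wolanski \cite{MW} for Orlicz growth.
Almost-minimizers solve no equation and call for other methods. The quadratic
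case is due to David and Toro \cite{DT}. De Silva and Savin \cite{DS} then found
a proof based on a dichotomy: where the energy is large, either it decays at a
smaller scale or the function is close to a steep affine map. This scheme was
adapted to $p$-growth in \cite{DFFV} and to autonomous Orlicz growth in
\cite{dSSV}. A different approach, by blow-up, was taken for weakly coupled
systems in \cite{BFS}; see also \cite{PdSY}.

Generalized Orlicz growth was treated by Leone, Scilla, Solombrino and Verde
\cite{LSSV}, with a two-phase sequel in \cite{LSSV2}. They combine the blow-up
method with the theory of H\"ast\"o and Ok \cite{HO}. Their proof rests on
higher integrability, on a specially constructed autonomous integrand, and on
Calder\'on--Zygmund estimates in generalized Orlicz spaces. It establishes in
turn the $C^{0,\alpha}$ regularity of $u$, its $C^{1,\alpha}$ regularity in
$\{u>0\}$, and linear growth at the free boundary. The last step needs a
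compactness theorem for varying integrands, obtained by Lipschitz truncation,
and the strong minimum principle.

\medskip
\noindent\emph{Description of the proof.}
None of these steps is needed here. We quote two classical results, both about
autonomous integrals without free boundary: the Hilbert--Haar theorem and
Lieberman's interior $C^{1,\mu}$ estimate. The argument has two parts.
\begin{itemize}
\item \emph{We mollify before freezing.} A mollification with variable radius
makes $u$ smooth in half of a ball, keeps its boundary values, and hardly
increases its energy. The frozen problem with these smooth data has a solution
that is Lipschitz up to the boundary, so it is automatically an admissible
competitor. This gives a comparison estimate at every scale, whether or not the
free boundary is present.
\item \emph{We follow the slopes of the comparison functions at one point.} As
long as the slope is below a fixed threshold, the energy stays bounded at the
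next scales. If it reaches half the threshold, nonnegativity forces the density
of $\{u=0\}$ to decay geometrically from that scale on. The errors are then
summable, and the slope never crosses the threshold.
\end{itemize}

Several ideas are borrowed. That a steep nonnegative function has a negligible
zero set is the key observation of \cite{DS}. Arguing from the scale at which a
threshold is reached is familiar from nonlinear potential theory \cite{KM}.
Mollifiers with variable radius go back to Burenkov \cite{Bu}; see also
\cite{HPR}. Combining mollification with a Jensen-type inequality is the usual
way to exclude the Lavrentiev phenomenon \cite{ELM,HH}. Condition (VA1) below,
and its use for freezing $\varphi$, come from \cite{HO}. What we add is the
comparison argument of the first item, and the merging of the interior and free
boundary estimates into a single iteration.

Our assumptions on $\varphi$ are those of \cite[Theorem 1.1]{LSSV}; the
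terminology is recalled in Section~\ref{sec:phi}:
\begin{itemize}
\item[(H)] $\varphi\in\Phi_{\rm c}(\Omega)$ satisfies (VA1) with modulus
$\omega$, $\varphi(x,\cdot)\in C^1([0,\infty))$, and $\varphi_t$ satisfies (A0),
(inc)$_{p-1}$ and (dec)$_{q-1}$ for some $1<p\le q$.
\end{itemize}

\begin{definition}
A nonnegative $u\in W^{1,\varphi}_{\rm loc}(\Omega)$ is an
\emph{almost-minimizer} of $\cF$, with constant $\kappa\ge0$ and exponent
$\beta>0$, if
\[
\cF(u;B_r)\le(1+\kappa r^\beta)\,\cF(w;B_r)
\]
whenever $B_r\Subset\Omega$ is a ball of radius $r$ and
$w\in W^{1,\varphi}(B_r)$ agrees with $u$ on $\partial B_r$.
\end{definition}

We shall only use competitors that are nonnegative and equal to $u$ near
$\partial B_r$.

\begin{theorem}[Interior regularity]\label{thm:main}
There is $\gamma=\gamma(d,p,q)\in(0,1)$ with the following property. Let
$\varphi$ satisfy {\rm(H)} and
\begin{equation}\label{eq:dini}
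\int_0^1\omega(r)^\gamma\,\frac{\mathrm{d}r}{r}<\infty,
\end{equation}
which holds in particular if $\omega(r)\le cr^\theta$ for some $c,\theta>0$. Then
every almost-minimizer $u$ of $\cF$ is locally Lipschitz continuous in $\Omega$.
Moreover, for every $\Omega'\Subset\Omega$ and all sufficiently small $R>0$,
\begin{equation}\label{eq:pointwise}
\varphi(x_0,|\nabla u(x_0)|)\le C\fint_{B_R(x_0)}
\bigl(1+\lambda+\varphi(x,|\nabla u|)\bigr)\dd x
\qquad\text{for a.e. }x_0\in\Omega',
\end{equation}
with $C=C(d,p,q)$.
\end{theorem}

Hypothesis \eqref{eq:dini} needs a comment. In the version of \cite{LSSV} of
August 2025, Theorem~1.1 is stated under (H) alone. Its proof, however, invokes
the $C^{1,\alpha}$ estimate in $\{u>0\}$, which is established there under the
further assumption $\omega(r)\le cr^\theta$. The omission matters: read
literally, with no condition on $\omega$, the statement is false.

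\begin{proposition}\label{prop:example}
For every $d\ge2$ and $\lambda>0$ there are a bounded open set
$\Omega\subset\R^d$, an integrand $\varphi(x,t)=a(x)t^2$ satisfying {\rm(H)}, and
a positive almost-minimizer of $\cF$ with $\kappa=0$ that is not locally
Lipschitz continuous in $\Omega$.
\end{proposition}

Thus Theorem~\ref{thm:main} contains the result proved in \cite{LSSV}, with no
restriction on $p$, $q$, $\beta$ or $\theta$. It also allows moduli such as
$|\log r|^{-N}$ with $N>1/\gamma$. We do not claim that our exponent $\gamma$ is
optimal. Proposition~\ref{prop:example} is a scalar-coefficient counterpart of an
example of Jin, Maz'ya and Van Schaftingen \cite{JMV}; compare
\cite[Section 1]{HO}. For Dini-type conditions in problems without free boundary,
see \cite{HLO}.

\medskip
\noindent\emph{Outline of the paper.}
Section~\ref{sec:prel} contains the definitions and three elementary lemmas on
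$\varphi$. The two quoted results are stated in Section~\ref{sec:auto}. The
comparison estimate is proved in Section~\ref{sec:comp}, and
Theorem~\ref{thm:main} in Section~\ref{sec:proof}. Appendix~\ref{sec:example},
which is independent of the rest, gives the example.

\section{Basic notation and preliminaries}\label{sec:prel}

We write $|A|$ for the Lebesgue measure of $A$, $\fint_A$ for the mean over $A$,
and $[f]_{\mu,A}$ for the H\"older seminorm of exponent $\mu$ on $A$. The letters
$C$ and $c$ denote positive constants that depend only on $d,p,q$ and may change
from line to line. We assume (H) throughout Sections~\ref{sec:prel}
and~\ref{sec:lip}.

\subsection{Generalized $\Phi$-functions}\label{sec:phi}

We follow \cite{HH,HO}. The notation $\varphi\in\Phi_{\rm c}(\Omega)$ means here
that $\varphi:\Omega\times[0,\infty)\to[0,\infty)$ is measurable in $x$, and that
$\varphi(x,\cdot)$ is convex, nondecreasing, unbounded and zero at $0$. Its
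derivative in $t$ is $\varphi_t$. For a ball $B\subset\Omega$ we put
$\varphi_B^-(t)=\inf_B\varphi(\cdot,t)$ and
$\varphi_B^+(t)=\sup_B\varphi(\cdot,t)$.

\begin{definition}
The conditions in {\rm(H)} are the following.
\begin{itemize}
\item {\rm(inc)$_{p-1}$} and {\rm(dec)$_{q-1}$} for $\varphi_t$: for every $x$,
the quotient $\varphi_t(x,t)/t^{p-1}$ is nondecreasing and
$\varphi_t(x,t)/t^{q-1}$ is nonincreasing in $t>0$.
\item {\rm(A0)} for $\varphi_t$: $L^{-1}\le\varphi_t(x,1)\le L$ for some $L\ge1$
and all $x$.
\item {\rm(VA1)}: for some continuous nondecreasing
$\omega:[0,\infty)\to[0,1]$ with $\omega(0)=0$, and every ball $B\subset\Omega$
of radius $r$,
\[
\varphi_B^+(t)\le(1+\omega(r))\,\varphi_B^-(t)\qquad\text{whenever}\quad
\omega(r)\le\varphi_B^-(t)\le|B|^{-1}.
\]
\end{itemize}
\end{definition}

Integrating in $t$, we obtain for all $s,t\ge0$
\begin{gather}
\min\{s^p,s^q\}\,\varphi(x,t)\le\varphi(x,st)\le\max\{s^p,s^q\}\,\varphi(x,t),
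\label{eq:scal}\\
p\,\varphi(x,t)\le t\,\varphi_t(x,t)\le q\,\varphi(x,t),\qquad
(qL)^{-1}\le\varphi(x,1)\le L.\label{eq:der}
\end{gather}
Hence $\varphi(x,\cdot)$ and $\varphi_B^-$ are continuous increasing bijections
of $[0,\infty)$, and $\varphi(x,s+t)\le2^q(\varphi(x,s)+\varphi(x,t))$. The space
$W^{1,\varphi}(B)$ consists of the $w\in W^{1,1}(B)$ for which
$\varphi(\cdot,|w|)$ and $\varphi(\cdot,|\nabla w|)$ are integrable. It contains
the Lipschitz functions.

\subsection{The frozen integrand}

For $x_0\in\Omega$ and $\eps\in(0,1)$ set
\begin{equation}\label{eq:psi}
\psi(t):=\frac1\eps\int_1^{1+\eps}\varphi(x_0,st)\dd s .
\end{equation}
The only purpose of the average is to gain one derivative: the substitution
$s\mapsto s/t$ shows that $\psi\in C^1([0,\infty))\cap C^2((0,\infty))$. Clearly
$\psi'$ inherits (inc)$_{p-1}$ and (dec)$_{q-1}$. So $\psi$ is strictly convex,
obeys \eqref{eq:scal}, and satisfies $t\psi'\ge p\psi$ and
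$t\psi''\ge(p-1)\psi'$. Moreover,
\begin{equation}\label{eq:psiphi}
\varphi(x_0,t)\le\psi(t)\le(1+\eps)^q\varphi(x_0,t).
\end{equation}

\subsection{Three technical lemmas}

The first lemma removes the lower threshold from (VA1).

\begin{lemma}\label{lem:va1}
Let $B\subset\Omega$ be a ball of radius $r$ with $|B|\le1$. If
$\varphi_B^-(t)\le|B|^{-1}$, then
\[
\varphi(x,t)\le(1+\omega(r))\,\varphi(y,t)+2\omega(r)\qquad\text{for all }x,y\in B.
\]
\end{lemma}

\begin{proof}
If $\varphi_B^-(t)\ge\omega(r)$, this follows from (VA1). Otherwise choose $t'>t$
with $\varphi_B^-(t')=\omega(r)\le|B|^{-1}$. Then
$\varphi(x,t)\le\varphi_B^+(t')\le2\omega(r)$ by (VA1).
\end{proof}

The second is a Jensen inequality with constant close to one.

\begin{lemma}\label{lem:jensen}
There is $c_0=c_0(p,q)>0$ with the following property. Let $B\subset\Omega$ be a
ball of radius $r$, $\nu$ an absolutely continuous probability measure on $B$,
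$f\ge0$ measurable, and $A:=\int_B\varphi(y,f(y))\dd\nu(y)$. If
$(A+1)|B|\le c_0$, then
\[
\varphi\Bigl(x,\int_Bf\dd\nu\Bigr)\le(1+\omega(r))A+2\omega(r)
\qquad\text{for all }x\in B.
\]
\end{lemma}

\begin{proof}
Define $a\in(0,1)$ by $qa^{p-1}=1/4$, and let $c_0=a^q/4$. Put $H=|B|^{-1}\ge4$,
fix $x\in B$, and define $T$ by $\varphi(x,T)=H$. Let $t_0=\int f\dd\nu$, which is
finite because $A$ is, and let $\ell$ be the tangent line to $\varphi(x,\cdot)$
at $t_1:=\min\{t_0,aT\}$. We claim that
\begin{equation}\label{eq:tangent}
\ell(t)\le(1+\omega(r))\,\varphi(y,t)+2\omega(r)\qquad\text{for all }y\in B,\ t\ge0.
\end{equation}
For $t\le T$ this follows from $\ell\le\varphi(x,\cdot)$ and Lemma~\ref{lem:va1}.
The same lemma gives $\varphi(y,T)\ge(H-2)/2\ge H/4$. Since $\ell(0)\le0$, for
$t>T$ we get
\[
\ell(t)\le t\,\varphi_t(x,aT)\le t\,a^{p-1}\,\frac{qH}{T}
=\frac tT\,\frac H4\le\frac tT\,\varphi(y,T)\le\varphi(y,t).
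\]
Now take $t=f(y)$ in \eqref{eq:tangent} and integrate:
\[
\varphi(x,t_1)=\ell(t_1)\le\ell(t_0)\le(1+\omega(r))A+2\omega(r).
\]
The right-hand side is at most $2c_0H<a^qH\le\varphi(x,aT)$. Hence $t_1<aT$, that
is, $t_1=t_0$.
\end{proof}

The third is a standard form of uniform convexity.

\begin{lemma}\label{lem:convex}
For $x\in\Omega$ and $z_1,z_2\in\R^d$ let
$D:=\varphi(x,|z_1|)+\varphi(x,|z_2|)-2\varphi\bigl(x,\frac12|z_1+z_2|\bigr)$.
Then $D\ge0$ and
\[
\varphi(x,|z_1-z_2|)^2\le C\bigl(\varphi(x,|z_1|)+\varphi(x,|z_2|)\bigr)\,D .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:psiphi} with $x_0=x$ and $\eps\to0$, it suffices to prove this for
$\psi$. We may assume $\rho:=|z_1|\ge|z_2|$ and $\rho>0$. Put $z=(z_1-z_2)/2$, so
that $|z|\le\rho$, and consider the convex $C^1$ function
$f(s)=\psi(|z_1-(1-s)z|)$. For $s\in[\frac12,1]$ the point $y=z_1-(1-s)z$
satisfies $\rho/2\le|y|\le\rho$. The Hessian of $\psi(|\cdot|)$ at $y$ has
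eigenvalues $\psi''(|y|)$ and $\psi'(|y|)/|y|$, so
$f''(s)\ge c\,\psi(\rho)|z|^2/\rho^2$ there. As $f'$ is nondecreasing,
\[
D=\int_0^1\bigl(f'(s)-f'(-s)\bigr)\dd s
\ge\tfrac14\bigl(f'(\tfrac34)-f'(\tfrac12)\bigr)
\ge c\,\psi(\rho)\frac{|z|^2}{\rho^2}.
\]
On the other hand, $\psi(2|z|)\le2^q\psi(\rho)|z|/\rho$. Squaring gives the claim.
\end{proof}

\section{Local Lipschitz regularity of almost-minimizers}\label{sec:lip}

\subsection{Two classical facts on autonomous problems}\label{sec:auto}

Let $\psi\in C^1([0,\infty))\cap C^2((0,\infty))$ satisfy $\psi(0)=0$ and
$\psi'>0$ on $(0,\infty)$, with $\psi'$ obeying (inc)$_{p-1}$ and (dec)$_{q-1}$.
The function in \eqref{eq:psi} is of this kind.

\begin{proposition}[Hilbert--Haar; see {\cite[Chapter 1]{Gi}}]\label{prop:HH}
Let $g$ satisfy the bounded slope condition with constant $Q$ on
$\partial B_\rho$: for each $y\in\partial B_\rho$ there are affine functions
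$\ell^\pm$, of slope at most $Q$, with $\ell^-\le g\le\ell^+$ on
$\partial B_\rho$ and equality at $y$. Then $\int_{B_\rho}\psi(|\nabla v|)\dd x$
has a minimizer $v$ among the Lipschitz functions equal to $g$ on
$\partial B_\rho$, and $|\nabla v|\le Q$.
\end{proposition}

Every $g\in C^2(\overline{B_\rho})$ satisfies this condition with
\begin{equation}\label{eq:Q}
Q=\|\nabla g\|_\infty+\rho\,\|\nabla^2g\|_\infty .
\end{equation}
Indeed, if the center is the origin, then $\frac12|x-y|^2=y\cdot(y-x)$ for
$x,y\in\partial B_\rho$. By Taylor's formula we may therefore take
$\ell^\pm(x)=g(y)+(\nabla g(y)\mp\|\nabla^2g\|_\infty\,y)\cdot(x-y)$.

The minimizer is unique by strict convexity. If $g\ge0$, then $v\ge0$, because
$\max\{v,0\}$ is also a minimizer. Taking variations, we see that $v$ is a weak
solution of
\begin{equation}\label{eq:EL}
\operatorname{div}\Bigl(\psi'(|\nabla v|)\frac{\nabla v}{|\nabla v|}\Bigr)=0
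\qquad\text{in }B_\rho .
\end{equation}

\begin{proposition}[Lieberman \cite{Li}; see {\cite[Lemma 4.12]{HO}}]\label{prop:L}
There is $\mu=\mu(d,p,q)\in(0,1)$ such that every Lipschitz weak solution $v$ of
\eqref{eq:EL} belongs to $C^{1,\mu}_{\rm loc}(B_\rho)$ and satisfies
\[
\sup_{B_{\rho/2}}|\nabla v|+\rho^\mu[\nabla v]_{\mu,B_{\rho/2}}
\le C\fint_{B_\rho}|\nabla v|\dd x .
\]
\end{proposition}

In \cite{HO} the H\"older bound is written as a decay of mean oscillations; the
form above follows by Campanato's characterization.

\subsection{Mollification and the comparison estimate}\label{sec:comp}

In this section a ball $B_r=B_r(x_0)\Subset\Omega$ is fixed, and
\[
\cE(w):=\fint_{B_r}\varphi(x,|\nabla w|)\dd x .
\]

\begin{lemma}\label{lem:moll}
There is $c_1=c_1(d,p,q)>0$ with the following property. Let
$0\le u\in W^{1,\varphi}(B_r)$ satisfy $(1+\cE(u))|B_r|<c_1$, and let
$\eps\in(0,\frac12]$ with $\omega(r)\le\eps$. Then there is
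$0\le g\in W^{1,\varphi}(B_r)$, equal to $u$ outside $B_{3r/4}$ and smooth on
$\overline{B_{r/2}}$, such that
\begin{gather}
\cE(g)\le(1+C\eps)\,\cE(u)+C\eps,\label{eq:g1}\\
\sup_{B_{r/2}}\bigl(|\nabla g|+r|\nabla^2g|\bigr)
\le C\eps^{-d-1}\fint_{B_r}|\nabla u|\dd x .\label{eq:g2}
\end{gather}
\end{lemma}

\begin{proof}
Fix a radial kernel $0\le J\in C_c^\infty(B_1(0))$ with $\int J=1$, and set
\[
\tau(x):=\eps\min\Bigl\{\frac r4,\Bigl(\frac{3r}4-|x-x_0|\Bigr)_+\Bigr\},\qquad
Sf(x):=\int f(x+\tau(x)y)\,J(y)\dd y,\qquad g:=Su .
\]
Then $g\ge0$, and $g=u$ outside $B_{3r/4}$. On $\overline{B_{r/2}}$ the function
$g$ is the ordinary mollification of $u$ at scale $\eps r/4$, which gives
\eqref{eq:g2}.

The function $\tau$ is $\eps$-Lipschitz. So, for $|y|\le1$, the map
$x\mapsto x+\tau(x)y$ is a bi-Lipschitz bijection of $\R^d$. It is the identity
outside $B_{3r/4}$, and hence maps $B_r$ onto itself. Its Lipschitz constant is
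at most $1+\eps$, and its Jacobian is $1+y\cdot\nabla\tau\ge1-\eps$. By the chain
rule, a change of variables and Fubini's theorem, $g\in W^{1,1}(B_r)$ and
\begin{equation}\label{eq:S}
|\nabla g|\le(1+\eps)\,S|\nabla u|,\qquad
\int_{B_r}SF\dd x\le\frac1{1-\eps}\int_{B_r}F\dd x\quad\text{for }F\ge0 .
\end{equation}

Suppose that $f\ge0$ and that $F:=\varphi(\cdot,f)$ satisfies
$\int_{B_r}(1+F)\dd x<c_1$. We claim that
\begin{equation}\label{eq:SJ}
\varphi(x,Sf(x))\le(1+\eps)\,SF(x)+2\eps\qquad\text{for }x\in B_r .
\end{equation}
This is trivial if $\tau(x)=0$. Otherwise $Sf(x)$ is the mean of $f$ over
$B=B_{\tau(x)}(x)\subset B_r$ for a probability measure with density at most
$C/|B|$. Thus $(SF(x)+1)|B|\le Cc_1\le c_0$ if $c_1$ is small, and
Lemma~\ref{lem:jensen} applies.

Taking $f=|\nabla u|$ in \eqref{eq:SJ} and using \eqref{eq:S} and
\eqref{eq:scal}, we obtain \eqref{eq:g1}. Taking $f=su$ with $s>0$ small shows
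that $\varphi(\cdot,g)$ is integrable.
\end{proof}

From now on $u$ is an almost-minimizer of $\cF$, and we put
\[
\Lambda:=1+\lambda,\qquad \alpha:=\frac1{4q^2(d+1)},\qquad
Z(r):=\frac{|\{u=0\}\cap B_r|}{|B_r|}.
\]

\begin{proposition}[Comparison]\label{prop:comp}
There is $\bar\eta=\bar\eta(d,p,q)\in(0,\frac14]$ with the following property.
Let $M\ge\max\{\Lambda,\cE(u)\}$, define $\sigma>0$ by $\varphi(x_0,\sigma)=M$,
and assume that
\begin{equation}\label{eq:eta}
\eta:=\omega(r)+\kappa r^\beta+M|B_r|+\frac\lambda M\,Z(r)\le\bar\eta .
\end{equation}
Then
\begin{equation}\label{eq:sigma}
M/3\le\varphi(x,\sigma)\le2M\qquad\text{for }x\in B_r,
\end{equation}
and there is a nonnegative $v\in C^{1,\mu}(B_{r/4})$ such that
\begin{gather}
\sup_{B_{r/4}}|\nabla v|+r^\mu[\nabla v]_{\mu,B_{r/4}}
\le C\sigma\Bigl(\bigl(\cE(u)/M\bigr)^{1/q}+\eta^\alpha\Bigr)\le C\sigma,
\label{eq:v1}\\
\fint_{B_{r/4}}\Bigl(\frac{|u-v|}{\sigma r}
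+\frac{\varphi(x,|\nabla u-\nabla v|)}{M}\Bigr)\dd x\le C\eta^\alpha .
\label{eq:v2}
\end{gather}
\end{proposition}

\begin{proof}
Put $\eps:=\eta^{1/(2q(d+1))}$, so that $\eta\le\eps$ and
$\eps^{1/(2q)}=\eta^\alpha$. We decrease $\bar\eta$ whenever necessary.

\emph{Step 1: normalization.} Since $1\le M\le|B_r|^{-1}$ and
$\omega(r)\le\frac14$, Lemma~\ref{lem:va1} gives \eqref{eq:sigma}. If
$s\in(0,1]$ and $t\ge s\sigma$, then
$\varphi(x,t)/t\ge\varphi(x,s\sigma)/(s\sigma)\ge s^{q-1}M/(3\sigma)$. Hence
$t\le s\sigma+3\sigma s^{1-q}\varphi(x,t)/M$ for all $t\ge0$. Averaging and
choosing $s^q=\cE(f)/M$, we find
\begin{equation}\label{eq:L1}
\fint_{B_r}|\nabla f|\dd x\le4\sigma\bigl(\cE(f)/M\bigr)^{1/q}
\qquad\text{whenever }\cE(f)\le M .
\end{equation}

\emph{Step 2: the competitor.} As $(1+\cE(u))|B_r|\le2\eta$,
Lemma~\ref{lem:moll} provides a function $g$. Let $\psi$ be as in
\eqref{eq:psi}, and let $v\ge0$ be the minimizer of Proposition~\ref{prop:HH} in
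$B_{r/2}$ with boundary values $g$. By \eqref{eq:Q}, \eqref{eq:g2} and
\eqref{eq:L1}, both $|\nabla g|$ and $|\nabla v|$ are bounded in $B_{r/2}$ by
$K\sigma$, where $K=C\eps^{-d-1}\ge1$. The choice of $\eps$ gives
\[
\varphi(x_0,K\sigma)\le K^qM=C\eta^{-1/2}M\le C\eta^{1/2}|B_r|^{-1}\le|B_r|^{-1}.
\]
So Lemma~\ref{lem:va1} applies in $B_r$ to every $t\le K\sigma$. Together with
\eqref{eq:psiphi} and the minimality of $v$, it yields
\begin{align*}
\fint_{B_{r/2}}\varphi(x,|\nabla v|)\dd x
&\le(1+\eps)\fint_{B_{r/2}}\psi(|\nabla v|)\dd x+2\eps\\
&\le(1+\eps)\fint_{B_{r/2}}\psi(|\nabla g|)\dd x+2\eps
\le(1+C\eps)\fint_{B_{r/2}}\varphi(x,|\nabla g|)\dd x+C\eps .
\end{align*}
Define $w:=v$ in $B_{r/2}$ and $w:=g$ in $B_r\setminus B_{r/2}$. Then
$0\le w\in W^{1,\varphi}(B_r)$ and $w=u$ outside $B_{3r/4}$. By the last estimate
and \eqref{eq:g1},
\begin{equation}\label{eq:w}
\cE(w)\le\cE(u)+C\eps M .
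\end{equation}

\emph{Step 3: testing with the midpoint.} Let $\bar w=(u+w)/2$, so that
$\cE(\bar w)\le CM$ by convexity. Almost-minimality gives
\[
\cE(u)+\lambda(1-Z(r))\le(1+\kappa r^\beta)\bigl(\cE(\bar w)+\lambda\bigr),
\]
and therefore $\cE(u)\le\cE(\bar w)+C\eta M$. Combined with \eqref{eq:w}, this
shows that
\[
\cE(u)+\cE(w)-2\cE(\bar w)\le C\eps M .
\]
By Lemma~\ref{lem:convex} and the Cauchy--Schwarz inequality,
$\cE(u-w)\le C\eps^{1/2}M\le M$. Then \eqref{eq:L1} gives
$\fint_{B_r}|\nabla u-\nabla w|\dd x\le C\sigma\eta^\alpha$. Since $u-w$ vanishes
near $\partial B_r$, these two bounds and Poincar\'e's inequality imply
\eqref{eq:v2}. Finally,
\[
\fint_{B_{r/2}}|\nabla v|\dd x\le C\fint_{B_r}|\nabla u|\dd x+C\sigma\eta^\alpha,
\]
so \eqref{eq:v1} follows from Proposition~\ref{prop:L} and \eqref{eq:L1}.
\end{proof}

\subsection{Proof of the local Lipschitz continuity}\label{sec:proof}

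\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $\gamma:=\alpha\mu/(d+1+\mu)$. Let $\delta\in(0,\bar\eta/3)$ be a small
number, to be chosen depending only on $d,p,q$. No other constant in the proof
depends on $\delta$.

Fix $\Omega'\Subset\Omega$ and write $r_k=4^{-k}R$. By \eqref{eq:dini} and the
absolute continuity of the integral, for all small $R$ and all $x_0\in\Omega'$ we
have $B_R(x_0)\Subset\Omega$ and
\[
\sum_{k\ge0}\bigl(\omega(r_k)+\kappa r_k^\beta\bigr)^\gamma\le\delta^\gamma,
\qquad
\int_{B_R(x_0)}\bigl(\Lambda+\varphi(x,|\nabla u|)\bigr)\dd x\le\delta^2 .
\]
Fix such $R$ and $x_0$; all balls are now centered at $x_0$. Put
\[
E_k:=\fint_{B_{r_k}}\varphi(x,|\nabla u|)\dd x,\qquad
M:=\frac{\Lambda+E_0}{\delta},
\]
and define $\sigma$ by $\varphi(x_0,\sigma)=M$. We shall prove that
\begin{equation}\label{eq:goal}
E_k\le M\qquad\text{for every }k\ge0 .
\end{equation}
This suffices. If $x_0$ is a Lebesgue point of $\varphi(\cdot,|\nabla u|)$, then
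\eqref{eq:goal} gives \eqref{eq:pointwise} with $C=1/\delta$. Since
$M\le\delta/|B_R|$, it follows from \eqref{eq:scal} and \eqref{eq:der} that
$\nabla u\in L^\infty(\Omega')$.

Let $Z_k=Z(r_k)$, and let $\eta_k$ be the quantity \eqref{eq:eta} for $r=r_k$,
with the same $M$ at all scales. Since $\lambda/M\le\delta$,
$M|B_{r_k}|\le4^{-kd}\delta$ and $Z_{k+1}\le4^dZ_k$, we have
\begin{equation}\label{eq:etak}
\eta_k\le3\delta,\qquad\eta_{k+1}\le4^d\eta_k,\qquad
\sum_{k\in I}\eta_k^\gamma\le C\delta^\gamma\Bigl(1+\sum_{k\in I}Z_k^\gamma\Bigr)
\end{equation}
for every set $I$ of indices. Call $k$ \emph{admissible} if $E_k\le M$. For such
$k$, Proposition~\ref{prop:comp} provides a function $v_k\ge0$ on $B_{r_{k+1}}$,
and we set
\[
h_k:=v_k(x_0)/\sigma,\qquad\xi_k:=\nabla v_k(x_0)/\sigma .
\]
Let $b:=2^{-q-3}$. Let $C_1$ be the last constant in \eqref{eq:v1}, and fix an
integer $m\ge1$ with $C_14^{-m\mu}\le b/4$.

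\medskip
\emph{Step 1: if $k$ is admissible and $|\xi_k|\le b$, then $k+m$ is admissible.}
By \eqref{eq:v1}, $|\nabla v_k|\le2b\sigma$ in $B_{r_{k+m}}$. Hence
$\varphi(x,|\nabla v_k|)\le4bM$ there, by convexity and \eqref{eq:sigma}. With
\eqref{eq:v2} we get, for $\delta$ small,
\[
E_{k+m}\le2^q\bigl(4bM+C4^{md}\delta^\alpha M\bigr)\le M .
\]
The indices $k\le m$ are admissible too for $\delta$ small, because
$E_k\le4^{md}E_0\le4^{md}\delta M$.

\medskip
\emph{Step 2: if $k$ and $k+1$ are admissible, then}
\begin{equation}\label{eq:incr}
r_k^{-1}|h_{k+1}-h_k|+|\xi_{k+1}-\xi_k|\le C\eta_k^\gamma .
\end{equation}
Consider $f=(v_{k+1}-v_k)/\sigma$ on $B_{r_{k+2}}$. By \eqref{eq:v1},
\eqref{eq:v2} and \eqref{eq:etak}, we have $[\nabla f]_\mu\le Cr_k^{-\mu}$ and
$\fint|f|\le Cr_k\eta_k^\alpha$. Let $\ell$ be the affine Taylor polynomial of
$f$ at $x_0$. For $0<s\le\frac1{16}$, the equivalence of norms on affine
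functions gives
\[
|f(x_0)|+sr_k|\nabla f(x_0)|\le C\fint_{B_{sr_k}}|\ell|\dd x
\le Cr_k\bigl(s^{1+\mu}+s^{-d}\eta_k^\alpha\bigr).
\]
The choice $s=\frac1{16}\eta_k^{\alpha/(d+1+\mu)}$ yields \eqref{eq:incr}.

\medskip
\emph{Step 3: if $j$ is admissible and $|\xi_j|\ge b/2$, then $h_j\ge c_2r_j$,
where $c_2:=4^{-m-2}b$.} By \eqref{eq:v1} and the choice of $m$, the derivative
of $v_j$ in the direction $e=\xi_j/|\xi_j|$ is at least $b\sigma/4$ in
$B_{r_{j+m}}$. Since $v_j$ is nonnegative,
\[
0\le v_j(x_0-r_{j+m+1}e)\le\sigma\bigl(h_j-b\,r_{j+m+1}/4\bigr)=\sigma(h_j-c_2r_j).
\]

\medskip
\emph{Step 4: every $k$ is admissible and satisfies $|\xi_k|\le b$.} Suppose not,
and let $n$ be the first index for which this fails. By Step 1, $n$ is
admissible, so $|\xi_n|>b$. Let $j\le n$ be the first index with
$|\xi_j|\ge b/2$. As $E_0\le\delta M$, estimate \eqref{eq:v1} gives
$|\xi_0|\le C\delta^\alpha<b/2$ for $\delta$ small. Thus $j\ge1$ and
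$|\xi_{j-1}|<b/2$.

By Steps 2 and 3, for $j\le k\le n$ and $\delta$ small,
\[
h_k\ge c_2r_j-C\delta^\gamma\sum_{i\ge j}r_i\ge\tfrac12c_2r_j .
\]
On $B_{r_{k+1}}$ we have $v_k\ge\sigma(h_k-Cr_k)$ by \eqref{eq:v1}. Therefore
\[
h_k\,\chi_{\{u=0\}}\le Cr_k+|u-v_k|/\sigma\qquad\text{in }B_{r_{k+1}}.
\]
Averaging and using \eqref{eq:v2}, we obtain $h_kZ_{k+1}\le Cr_k$, and so
\[
Z_{k+1}\le C\,4^{j-k}\qquad\text{for }j\le k\le n .
\]
As $Z_{j-1},Z_j\le1$, it follows that $\sum_{k=j-1}^{n-1}Z_k^\gamma\le C$. Now
\eqref{eq:incr} and \eqref{eq:etak} give
\[
\frac b2<|\xi_n|-|\xi_{j-1}|\le C\sum_{k=j-1}^{n-1}\eta_k^\gamma\le C\delta^\gamma,
\]
which is false for $\delta$ small. This proves \eqref{eq:goal}, and with it the
theorem.
\end{proof}

\appendix
\section{The need for a condition on the modulus}\label{sec:example}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Let $U\subset\R^2$ be the disc of radius $e^{-20}$ about the origin, and let
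$U^+=U\cap\{x_1>0\}$. For $x\ne0$ put
\[
r=|x|,\qquad\ell=\log\frac1r,\qquad G=\frac{x_1^2}{r^2},\qquad
a=e^{8G/\ell},\qquad z=x_1(\ell-2G),
\]
and let $a(0)=1$, $z(0)=0$. Then $a$ is uniformly continuous and
$1\le a\le\frac32$, so $\varphi=a(x)t^2$ satisfies (H) with $p=q=2$. The function
$z$ is bounded and lies in $W^{1,2}(U)$. Also, $z$ is odd and $a$ is even in
$x_1$.

Away from the origin we have $\Delta\ell=0$, $\nabla\ell=-x/r^2$,
$\nabla G\cdot\nabla\ell=0$, and
\[
\partial_1G=\frac{2x_1(1-G)}{r^2},\qquad|\nabla G|^2=\frac{4G(1-G)}{r^2},\qquad
\Delta G=\frac{2-4G}{r^2}.
\]
It follows that
\[
\Delta z=\frac{x_1}{r^2}(16G-14),\qquad
\frac{\nabla a\cdot\nabla z}{a}=\frac{x_1}{r^2}\Bigl(16(1-G)
-\frac{96G(1-G)-8G}{\ell}-\frac{8G(1+2G)}{\ell^2}\Bigr).
\]
Since $0\le G\le1$ and $\ell\ge20$,
\[
\operatorname{div}(a\nabla z)\ge a\,\frac{x_1}{r^2}
\Bigl(2-\frac{24}\ell-\frac{24}{\ell^2}\Bigr)\ge0\qquad\text{in }U^+.
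\]

Let $h\in z+W^{1,2}_0(U)$ solve $\operatorname{div}(a\nabla h)=0$. It is bounded
by the maximum principle, and odd in $x_1$ by uniqueness. Hence
$h-z\in W^{1,2}_0(U^+)$, and the weak comparison principle gives $h\ge z$ in
$U^+$. Thus
\[
h(x_1,x_2)-h(-x_1,x_2)\ge2x_1\Bigl(\log\frac1{|x|}-2\Bigr)
\qquad\text{a.e. in }U^+,
\]
so $h$ is not Lipschitz continuous in any neighborhood of the origin.

Take $\Omega=U$ if $d=2$. If $d>2$, take $\Omega=U\times(0,1)^{d-2}$ and extend
$a$ and $h$ as constants in the new variables. Choose $c_P>0$ such that
$\int_\Omega|\nabla f|^2\ge c_P\int_\Omega f^2$ for all $f\in W^{1,2}_0(\Omega)$,
and set
\[
u:=h+\|h\|_\infty+\sqrt{\lambda/c_P}\ \ge\ \sqrt{\lambda/c_P}.
\]
If $B\Subset\Omega$ is a ball and $w\in u+W^{1,2}_0(B)$, the equation gives
\[
\int_Ba\bigl(|\nabla w|^2-|\nabla u|^2\bigr)\dd x
=\int_Ba|\nabla(w-u)|^2\dd x
\ge c_P\int_B(w-u)^2\dd x\ge\lambda\,|\{w\le0\}\cap B| .
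\]
Since $u>0$, this says that $\cF(u;B)\le\cF(w;B)$. So $u$ is an almost-minimizer
with $\kappa=0$, and it is not locally Lipschitz continuous.
\end{proof}

\end{document}
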